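\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[The second moment beyond the Weyl range]{The second moment of primitive $L$-functions of arbitrary level beyond the Weyl range}
\author{Claude}
\date{Autonomous unpublished manuscript}

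\keywords{primitive forms, L-functions, determinant equation, decoupling}
\subjclass[2020]{Primary: 11F12}

\begin{abstract}
We evaluate the twisted second moment at $1/2+it$ of $L$-functions of primitive forms of weight $2k\geq4$ and any level $N$, uniformly in all parameters. For large weight we obtain power cancellation in the off-diagonal divisor sums. As a result, if $N$ is bounded by a power of $k$, the asymptotic formula holds for $|t|\leq Nk^{3/2+\delta}$, and at the central point it holds for each twist $l\leq k^{1/2+\delta}$ coprime to $N$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The second moment of modular $L$-functions is given by an exact formula whose off-diagonal part is a shifted convolution of divisor functions. The known uniform error terms come from estimating this convolution in absolute value. Here we sharpen that estimate, extend it to all levels, and then show that the convolution has cancellation.

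Let $\gamma$ be Euler's constant, $\psi=\Gamma'/\Gamma$ and $\tau_v(n)=\sum_{ad=n}(a/d)^v$. For $k\geq2$ and $t\in\R$ put
\begin{equation*}
T=3+|t|,\qquad \kappa=\sqrt{k(k-1)},\qquad Z=\sqrt{1+t^2/\kappa^2}\asymp\frac{k+T}{k}.
\end{equation*}
We study the harmonic average over primitive forms of weight $2k$ and level $N$
\begin{equation*}
M_2(l,t)=\sum_{f\in H^*_{2k}(N)}^h\lambda_f(l)|L_f(1/2+it)|^2.
\end{equation*}
Let $\vartheta_p=\cos(t\log p)$. Define $D_N(u)$, for real $u$, and $B_N$ to be multiplicative in $N$ with
\begin{align*}
D_p(u)&=p^u-\frac1p\sum_\pm\frac{1\pm\vartheta_p}{|1\pm p^{-1-u-it}|^2},&
B_p&=-\frac1p\sum_\pm\frac{1\pm\vartheta_p}{(1\pm p^{-1-it})^2},\\
D_{p^2}(u)&=p^{2u}-\frac{2p^{1+u}}{p^2-1}+\frac1{p(p-1)},&
B_{p^2}&=\frac{p^{-1}-p^{2it}}{p^2-1},\\
D_{p^\nu}(u)&=p^{\nu u}(1-p^{-1-u})^2,& B_{p^\nu}&=0\qquad(\nu\geq3).
\end{align*}
The main term, understood as a limit when $t=0$, is
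\begin{multline}\label{eq:mt}
\mathcal{M}(l,t)=\frac{\tau_{it}(l)}{\sqrt l}\Bigl(D_N'(0)+D_N(0)\bigl(2\gamma-\log(4\pi^2l)+2\Re\psi(k+it)\bigr)\Bigr)\\
+2(-1)^k\frac{\tau_0(l)}{\sqrt l}\Re\left(B_N\frac{\zeta(1+2it)}{(4\pi^2l)^{it}}\frac{\Gamma(k+it)}{\Gamma(k-it)}\right).
\end{multline}
The terms of the convolution next to a turning point are accounted for by
\begin{equation*}
I_N(l)=\min\left(\frac{lZ}{N},\ \frac1{T^{1/3}},\ \frac{l^{1/4}T^{1/6}}{k^{1/2}}\right).
\end{equation*}

\begin{thm}\label{thm:all}
For all $k\geq2$, $N\geq1$, $t\in\R$ and $(l,N)=1$
\begin{equation*}
M_2(l,t)=\mathcal{M}(l,t)+O_\epsilon\left((NlkT)^\epsilon\left(\frac{\sqrt l\,(k+T)}{Nk^{3/2}}+\frac{I_N(l)}{\sqrt l}\right)\right).
\end{equation*}
\end{thm}

Our main theorem saves a further power.

\begin{thm}\label{thm:main}
There is an absolute constant $C$, and for every $A\geq1$ there is $\delta>0$, with the following property. Let $k\geq2$, $(l,N)=1$ and $N,l,T\leq k^A$. Suppose that
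\begin{equation}\label{eq:hyp}
\textup{(i)}\ \ Z^2\geq k^{1/A}\max(N,N^2/l)\qquad\text{or}\qquad\textup{(ii)}\ \ l\geq k^{1/A}N^C.
\end{equation}
Then
\begin{equation*}
M_2(l,t)=\mathcal{M}(l,t)+O_{A,\epsilon}\left(\frac{\sqrt l\,(k+T)}{Nk^{3/2+\delta}}+k^\epsilon\frac{I_N(l)}{\sqrt l}\right).
\end{equation*}
\end{thm}

\begin{cor}\label{cor:range}
For every $A\geq1$ there is $\delta>0$ such that
\begin{equation*}
M_2(l,t)=\mathcal{M}(l,t)+O_A(l^{-1/2}k^{-\delta})
\end{equation*}
whenever $N\leq k^A$, $(l,N)=1$, $l\leq k^{1/2+\delta}$ and $l(k+T)\leq Nk^{3/2+\delta}$.
\end{cor}

We now compare these statements with earlier work.

First, they improve the following result of Balkanova and Frolenkov, which builds on the paper \cite{ByF} of Bykovskii and Frolenkov.

\begin{thm}\label{thm:BF}(theorem 1.1 of \cite{BF1})
Let $N=p^\nu$, $\nu\geq2$ and $p\nmid l$. Then $M_2(l,t)$ equals the first summand of \eqref{eq:mt} up to
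\begin{equation*}
O_\epsilon\left((NlkT)^\epsilon\left(\frac{\sqrt l\,(k+T)}{N}+\frac{\id_{\nu=2}}{p^2\sqrt l}\right)\right).
\end{equation*}
\end{thm}

Theorem \ref{thm:all} removes the condition on the level and identifies the term of size $p^{-2}l^{-1/2}$ as a part of the main term. Its error term is always smaller by a factor $\gg k$, and its first term is smaller by $k^{3/2}$. For $l=1$ the error in theorem \ref{thm:BF} is small only when $k+T<N$, whereas corollary \ref{cor:range} allows $k+T\leq Nk^{3/2+\delta}$.

Second, for $N=1$ and $t=0$ the best error term known to us is $l^{1/2}k^{-1/2+\epsilon}$, proved in \cite{BF2} after work of Hough \cite{H}. Wei, Yang and Zhao \cite{WYZ} have the same dependence on $l$ and $k$ for prime level. For fixed level these results need $l<k^{1/2}$. Theorem \ref{thm:main} gives $l^{1/2}k^{-1/2-\delta}$ for each individual $l\in[k^{1/A},k^A]$.

Third, the point $T=Nk^{3/2}$ is the Weyl barrier. At this point the bound $L_f(1/2+it)\ll(Nk)^{1/2+\epsilon}$, obtained by dropping all terms but one, is the sixth root of the conductor. For Maass forms of level one, the upper bounds of Jutila and Motohashi \cite{JM} stop at the analogous point. Corollary \ref{cor:range} gives an asymptotic formula past it.

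The error one would like to have is $(NlkT)^\epsilon(Nk)^{-1/2}$. That would imply the Lindel\"of hypothesis in $t$, and we do not prove it. Our $\delta$ is small and has not been computed. For bounded weight the range remains $lT\leq N^{1-\epsilon}$. We do not treat weight two, and we do not improve the finer bound given in \cite{BF1} for $lT^2$ small compared with $N$.

To prove theorem \ref{thm:main} we write the convolution as a sum over matrices of given determinant and arrange it into bilinear forms. In case (i) each matrix is split into a product of two, an idea familiar from Bourgain and Kontorovich \cite{BK}. In case (ii) we pass to Hecke neighbours at an auxiliary prime, in the spirit of Linnik \cite{L}. The bilinear forms run over sets of real points. We estimate them by Vinogradov's method and a version of the double large sieve \cite{BI}, with decoupling \cite{BDG,GZ,GZK} in place of the mean value theorem.

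Sections \ref{s2} and \ref{s3} contain background material and the passage to primitive forms. Special functions are studied in section \ref{s4} and bilinear forms in section \ref{s5}. The exact formula is derived in section \ref{s6}, and the cancellation in it is established in section \ref{s7}. The proofs are completed in section \ref{s8}.

\section{Preliminary information}\label{s2}

We write $e(x)=\exp(2\pi ix)$ and $v=it$. All estimates are uniform in $t$, so by continuity we may assume that $t\neq0$.

Let $Kl(m,n;c)$ be the Kloosterman sum and
\begin{equation*}
K_h(m,n;c)=\sum_{\substack{a,d\Mod c\\ ad\equiv h\Mod c}}e\left(\frac{am+dn}{c}\right).
\end{equation*}
Sorting the terms by $j=(d,c)$ gives
\begin{equation}\label{eq:Kh}
K_h(m,n;c)=\sum_{j|(h,m,c)}j\,Kl(hm/j^2,n;c/j).
\end{equation}
The sum $K_h$ is symmetric in $m,n$, and by Weil's bound
\begin{equation}\label{eq:weil}
|K_h(m,n;c)|\leq\tau_0(c)^2\sqrt{c\,(hm,c)}.
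\end{equation}
Put $\chi_x(z)=\cos\pi z$ for $x>0$ and $\chi_x(z)=\cos\pi v$ for $x<0$.

\begin{lem}\label{lem:G}
The series $G_h(s;c)=\sum_{m,n\geq1}K_h(m,n;c)m^{-s+v}n^{-s-v}$ continues meromorphically. It is entire unless $c|h$, in which case it has simple poles at $s=1\pm v$ with residues $c^{\mp2v}\zeta(1\pm2v)$. For $\Re z>1$
\begin{equation*}
G_h(1-z;c)=2\left(\frac{c}{2\pi}\right)^{2z}\Gamma(z+v)\Gamma(z-v)\sum_{\substack{m\equiv h\Mod c\\ m\neq0}}\frac{\tau_v(|m|)\chi_m(z)}{|m|^z}.
\end{equation*}
\end{lem}
\begin{proof}
Let $\zeta_\alpha(s)=\sum_{n\geq1}e(n\alpha)n^{-s}$. Then
\begin{equation*}
G_h(s;c)=\sum_{ad\equiv h\Mod c}\zeta_{a/c}(s-v)\zeta_{d/c}(s+v).
\end{equation*}
The function $\zeta_\alpha$ has a pole only if $\alpha\in\Z$, and this gives the residues. It remains to apply Hurwitz's formula
$\zeta_\alpha(1-z)=\Gamma(z)\sum_{n\in\Z,\,n\neq-\alpha}(-2\pi i(n+\alpha))^{-z}$
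to both factors.
\end{proof}

\section{Primitive forms and the Petersson trace formula}\label{s3}

For a cusp form $f=\sum\lambda_f(n)n^{k-1/2}e(nz)$ of weight $2k$ on $\Gamma_0(M)$ let $L_f(s)=\sum\lambda_f(n)n^{-s}$. The symbol $\sum^h$ means that $f$ is weighted by
\begin{equation*}
\omega_f=\frac{\Gamma(2k-1)}{(4\pi)^{2k-1}\langle f,f\rangle_M},\qquad \langle f,f\rangle_M=\int_{\Gamma_0(M)\backslash\mathbb{H}}|f|^2y^{2k-2}dxdy.
\end{equation*}
Let $H_{2k}(M)$ be an orthogonal basis of all cusp forms, with real coefficients.

Let $M=QR$ with $Q$ squarefree and $Q,R,l$ pairwise coprime. Denote by $W_Q$ the Atkin--Lehner involution and by $T_l$ the Hecke operator, normalized by $\lambda_{T_lf}(m)=\sum_{j|(l,m)}\lambda_f(lm/j^2)$. The Petersson formula for the cusps $\infty$ and $W_Q\infty$ involves the sums $Kl(\overline Qm,n;c)$ with moduli $c\sqrt Q$, where $R|c$ and $(c,Q)=1$ (section 2.3 of \cite{KY}). Together with \eqref{eq:Kh} it gives
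\begin{multline}\label{eq:pet}
\sum_{f\in H_{2k}(M)}^h\lambda_{T_lW_Qf}(m)\lambda_f(n)=\id_{Q=1}\sum_{j|(l,m)}\id_{lm=j^2n}\\
+2\pi(-1)^k\sum_{\substack{R|c\\(c,Q)=1}}\frac{K_{l\overline Q}(m,n;c)}{c\sqrt Q}J_{2k-1}\left(\frac{4\pi\sqrt{lmn}}{c\sqrt Q}\right).
\end{multline}
Define
\begin{equation*}
S_{Q,R}(l)=\sum_{f\in H_{2k}(QR)}^hL_{T_lW_Qf}(1/2-v)L_f(1/2+v).
\end{equation*}

\begin{lem}\label{lem:sieve}
For $(l,N)=1$ one has
\begin{equation*}
M_2(l,t)=\sum_{QR|N}\ \sum_{\ell|N^\infty}\fc(Q,R,\ell)S_{Q,R}(l\ell).
\end{equation*}
Here $\fc$ is a product over $p^\nu\|N$ of local factors, whose only non-zero values are
\begin{align*}
\nu\geq3:\quad&\fc(1,p^\nu,1)=1,\quad\fc(1,p^{\nu-1},1)=-2/p,\quad\fc(1,p^{\nu-2},1)=1/p^2;\\
\nu=2:\quad&\fc(1,p^2,1)=1,\quad\fc(1,p,1)=-2p/(p^2-1),\\
&\fc(p,1,1)=-2\vartheta_p/(p^2-1),\quad\fc(1,1,1)=1/(p^2-p);\\
\nu=1:\quad&\fc(1,p,1)=1,\quad\fc(1,1,p^j)=-p^{-1-j/2}\sum_\pm(\mp1)^j(1\pm\vartheta_p)\quad(j\geq0).
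\end{align*}
In particular, $\fc(Q,R,\ell)\ll N^{\epsilon-1}R/\sqrt\ell$.
\end{lem}
\begin{proof}
We orthogonalize the oldforms, as in \cite{ILS}. Let $f$ be primitive of level $M_f|M$. Put $f_d(z)=d^kf(dz)$ for $d|M/M_f$, so that $L_{f_d}(s)=d^{1/2-s}L_f(s)$. For $p^a\|M_f$ let
\begin{equation*}
P(z)=1-\lambda_f(p)p^{-1/2}z+\id_{a=0}\,p^{-1}z^2.
\end{equation*}
By the Rankin--Selberg method, the Gram matrix of the $f_d$, divided by $\langle f,f\rangle_M$, is a tensor product over $p$. Its factor at $p$ is the Gram matrix of $1,z,z^2,\ldots$ for the probability measure on the unit circle proportional to $|P|^{-2}$. Let $\varphi_j$ be the corresponding orthonormal polynomials. For $j\geq\deg P$ one has $\varphi_j(z)=\|1/P\|_2z^jP(1/z)$, so $|\varphi_j|$ does not depend on such $j$ on the circle.

Let $\iota(M)$ be the index of $\Gamma_0(M)$ in $SL_2(\Z)$. We conclude that $\iota(M)S_{Q,R}(l)$ is the sum over primitive $f$ of $\iota(M_f)\omega_f\lambda_f(l)|L_f(1/2+v)|^2$ times a product of local factors. If $p\nmid Q$ and $p^n\|R$, the local factor is
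\begin{equation*}
\fa_n=\sum_{0\leq j\leq n-a}|\varphi_j(p^{-v})|^2.
\end{equation*}
If $p|Q$, we call it $\fa^*$; it is zero for $a\geq2$.

For $a=1$ we have $\lambda_f(p)=-\eta/\sqrt p$, where $\eta$ is the eigenvalue of $W_p$. Hence
\begin{equation*}
\fa_1=1,\qquad\fa^*=\eta,\qquad\fa_2=\frac{2(1+\eta\vartheta_p/p)}{1-p^{-2}}.
\end{equation*}
For $a=0$ put $b=\lambda_f(p)\sqrt p/(p+1)$. The polynomials $1\pm z$ correspond to the eigenvectors of $W_p$ and have squared norms $2(1\pm b)$. Also $\|1/P\|_2^{-2}=(1-p^{-2})(1-b^2)$. Expanding in partial fractions in $b$, we get
\begin{equation*}
\fa_1=\sum_\pm\frac{1\pm\vartheta_p}{1\pm b},\quad\fa^*=\sum_\pm\pm\frac{1\pm\vartheta_p}{1\pm b},\quad\fa_2=\frac{2(\fa_1+\vartheta_p\fa^*/p)}{1-p^{-2}}-\frac{p+1}{p-1}.
\end{equation*}
Therefore, for every $a\geq0$,
\begin{align*}
\id_{a=\nu}&=\fa_\nu-2\fa_{\nu-1}+\fa_{\nu-2}\qquad(\nu\geq3),\\
\id_{a=2}&=\fa_2-\frac{2(\fa_1+\vartheta_p\fa^*/p)}{1-p^{-2}}+\frac{p+1}{p-1}\fa_0,\\
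\id_{a=1}&=\fa_1-\fa_0\sum_\pm\frac{1\pm\vartheta_p}{1\pm b}.
\end{align*}
In the last line we substitute $(1\pm b)^{-1}=(1+1/p)\sum_j(\mp1)^j\lambda_f(p^j)p^{-j/2}$. Multiplying over $p|N$ and inserting the factors $\iota(QR)/\iota(N)$ proves the lemma.
\end{proof}

\section{Hypergeometric functions}\label{s4}

For $x\neq0$ and $0<\Re u<1$ let
\begin{equation*}
H_u(x)=\frac{2(-1)^k(2\pi)^{2u}}{2\pi i}\int\frac{\Gamma(k-u-z)}{\Gamma(k+u+z)}\Gamma(z+v)\Gamma(z-v)\chi_x(z)|x|^{-z}dz,
\end{equation*}
where $0<\Re z<k-\Re u$ on the line of integration. Summing the residues, we obtain for $|x|>1$ and for $x=1$
\begin{equation}\label{eq:H1}
H_u(x)=2(2\pi)^{2u}\chi_x(u)|x|^u\sum_{n\geq0}\frac{\Gamma(k+n-u+v)\Gamma(k+n-u-v)}{n!\,\Gamma(2k+n)\,x^{k+n}},
\end{equation}
and for $|x|<1$
\begin{multline}\label{eq:H2}
H_u(x)=2(-1)^k(2\pi)^{2u}\cos\pi v\sum_\pm\Gamma(\mp2v)\frac{\Gamma(k-u\pm v)}{\Gamma(k+u\mp v)}\\
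\times|x|^{\pm v}{}_2F_1(k-u\pm v,1-k-u\pm v;1\pm2v;x).
\end{multline}
Thus for $x\neq0,1$ the function $H_u(x)$ continues to $|\Re u|<1$. The function $H=H_0$ is real and satisfies
\begin{equation*}
(x(1-x)H')'+(\kappa^2+t^2/x)H=0.
\end{equation*}
We change the variable by
\begin{equation*}
y=\frac{1-x}{Z^2},\qquad y_0=\frac1{Z^2},\qquad h(y)=H(x),\qquad\partial=y(y-y_0)\frac d{dy}=yx\frac d{dx}.
\end{equation*}
The equation becomes
\begin{equation*}
\partial^2h+qh=0,\qquad q=\kappa^2y(1-y).
\end{equation*}
On each of the intervals $(0,y_0)$ and $(y_0,1)$ fix a real function $\Phi$ with $\partial\Phi=\sqrt q$, that is,
\begin{equation*}
\Phi'(y)=\frac{\kappa\sqrt{1/y-1}}{y-y_0}.
\end{equation*}
Put $y_*=1$ if $|t|\geq1$ and $y_*=y_0$ if $|t|<1$.

\begin{lem}\label{lem:x>1}
For $x>1$ one has $H(x)\ll k^{-1/2}(1-1/x)^{-1/4}(\sqrt x+\sqrt{x-1})^{-2k}$.
\end{lem}
\begin{proof}
The series \eqref{eq:H1} with $u=0$ is largest at $t=0$, where it equals the Legendre function $4Q_{k-1}(2x-1)$. Write $2x-1=\cosh\xi$. Heine's integral gives
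\begin{equation*}
Q_{k-1}(\cosh\xi)=\int_0^\infty\frac{ds}{(\cosh\xi+\sinh\xi\cosh s)^k}\leq\int_0^\infty\frac{ds}{(e^\xi+\frac12s^2\sinh\xi)^k}.
\end{equation*}
The last integral is $\ll e^{-k\xi}(ke^{-\xi}\sinh\xi)^{-1/2}$, as required.
\end{proof}

For $x<1$ we use the Liouville--Green transformation, which was applied at $t=0$ in \cite{BF2}.

\begin{lem}\label{lem:h}
The following estimates hold:
\begin{align}
h(y)&\ll Z^{-1}k^{-1/2}y^{-1/4}|y-y_*|^{-1/4}(1+y)^{-5/6}&&(y>0),\label{eq:h1}\\
h(y)&\ll Z^{-1}k^{-1}y^{-4/3}&&(y\geq1+k^{-1/2}),\label{eq:h2}\\
h(y)&\ll l^\epsilon\min(Z^{-1},T^{-1/3},l^{1/4}T^{1/6}k^{-1/2})&&(y\geq\tfrac13,\ |x|\geq\tfrac1l).\label{eq:h3}
\end{align}
Let $\sigma\geq k^{-1/4}$. On each component of $[\sigma,1-\sigma]\setminus\{y_0\}$ there are constants $c_\pm\ll1$ such that
\begin{equation}\label{eq:h4}
h(y)=Z^{-1}q^{-1/4}\left(c_+e^{i\Phi(y)}+c_-e^{-i\Phi(y)}+O(k^{-1}\sigma^{-2})\right).
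\end{equation}
\end{lem}
\begin{proof}
Let $y_1=y_0^2/(4\kappa^2)$ and $y_2=1-\omega$, where $\omega$ is chosen as follows. If $|t|\geq1$, put $\omega=\frac14((1-y_0)/\kappa)^{2/3}$, so that $\kappa^{-2}\ll\omega\leq(1-y_0)/2$. If $|t|<1$, let $y_2$ correspond to $x=1/(2\kappa^2)$, so that $\omega\asymp\kappa^{-2}$. In both cases $y_1<1/2\leq y_2$.

Put $f=q^{-1/4}$ and $W=h/f$. Then
\begin{equation*}
\frac{dW}{d\Phi}=f\partial h-h\partial f,\quad\frac{d^2W}{d\Phi^2}+W=-(f^3\partial^2f)W,\quad\frac{\partial f}f=-\frac{(y-y_0)(1-2y)}{4(1-y)},
\end{equation*}
and therefore
\begin{equation}\label{eq:var}
\int|f^3\partial^2f|\,|d\Phi|\ll\frac1\kappa\int\left(\frac{|y-y_0|}{y^{3/2}(1-y)^{5/2}}+\frac1{y^{1/2}(1-y)^{3/2}}\right)dy.
\end{equation}
On $[y_1,y_2]$ this integral is $O(1)$ and $\partial f/f\ll\sqrt q$. By Gronwall's inequality, the quantity
\begin{equation*}
E=q^{1/4}|h|+q^{-1/4}|\partial h|\asymp|W|+|dW/d\Phi|
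\end{equation*}
changes by a bounded factor on each component of $[y_1,y_2]\setminus\{y_0\}$.

Suppose that $|t|\geq1$. As $x\to\pm0$, formula \eqref{eq:H2} gives $h\ll|t|^{-1/2}$ and $\partial h\ll y_0|t|^{1/2}$, while $q\to t^2y_0^2$. Suppose next that $|t|<1$. The right-hand side of \eqref{eq:H2} is holomorphic for $|\Re v|\leq\epsilon$, $|\Im v|\leq2$, and the maximum principle gives
\begin{equation}\label{eq:smallx}
|H(x)|+|xH'(x)|\ll(k^2|x|)^{-\epsilon}\qquad(|x|\leq\kappa^{-2}).
\end{equation}
In both cases it follows that $E\ll1/Z$ on $[y_1,y_2]$. Over $[\sigma,1-\sigma]$ the integral \eqref{eq:var} is $O(k^{-1}\sigma^{-3/2})$, so variation of constants yields \eqref{eq:h4}.

The function $qh^2+(\partial h)^2$ has derivative $q'h^2$, so it decreases in any direction in which $q$ decreases. For $y\leq y_1$ this gives $\partial h\ll y_0$, whence $h\ll1+\log(y_1/y)\ll(y_1/y)^{1/4}$. For $|t|\geq1$ and $y_2\leq y\leq1$ it gives $\partial h\ll(\kappa^2\omega)^{1/4}/Z$, whence
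\begin{equation}\label{eq:airy}
h\ll Z^{-1}(\kappa^2\omega)^{-1/4}\asymp Z^{-2/3}|t|^{-1/3}.
\end{equation}

For $y\geq1$ the function $qh^2+(\partial h)^2$ decreases and $h\partial h$ increases. Both tend to zero by \eqref{eq:H1}. Hence $h\partial h\leq-\sqrt{|q|}\,h^2$. We integrate this inequality from $y=1$ if $|t|\geq1$, and from the point $x=-\kappa^{-2}$, where $0\leq y-1\leq\kappa^{-2}$, if $|t|<1$. Beyond the starting point we obtain
\begin{equation*}
h(y)\ll\frac1{Z(\kappa^2\omega)^{1/4}}\exp\left(-\int_1^y\frac{\kappa\sqrt{1-1/s}}{s-y_0}ds\right).
\end{equation*}
For $1+\omega\leq y\leq10$ the integral is $\gg\sqrt{(y-1)/\omega}$, and for $y\geq1+k^{-1/2}$ it is $\gg k^{1/4}$. For $s\geq10$ the integrand exceeds $4/(3s)$. This completes the proof of \eqref{eq:h1} and \eqref{eq:h2}.

Finally, let $y\geq1/3$ and $|x|\geq1/l$. By the above, \eqref{eq:airy} holds throughout this range if $|t|\geq1$, and $h\ll l^\epsilon$ if $|t|<1$. This gives the first two bounds in \eqref{eq:h3}, and also the third unless $10T\sqrt l\leq k$. In the remaining case $|y-y_*|\gg1/l$, and the third bound follows from \eqref{eq:h1}.
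\end{proof}

In section \ref{s7} we meet phases $F$ of two types, each with its own derivation $\mathcal{D}$. All signs are independent.
\begin{align}
F(y)&=\pm t\log|y-y_0|\pm\Phi(y),&\mathcal{D}&=d/dy,\label{eq:type1}\\
F(y)&=-t\log|1-y_0/y|\pm\Phi(y),&\mathcal{D}&=y\,d/dy.\label{eq:type2}
\end{align}

\begin{lem}\label{lem:hankel}
For each $r\geq1$ there is $C_r$ with the following property. For all $k,t$ there is a set $\cE_r\supset\{0,y_0,1\}$ of at most $C_r$ real numbers such that, for both types of phase and $0<y<1$,
\begin{equation*}
\left|\det(\mathcal{D}^{i+j}F(y))_{1\leq i,j\leq r}\right|\gg_rk^r\dist(y,\cE_r)^{C_r}.
\end{equation*}
\end{lem}
\begin{proof}
Let $w=\sqrt{1/y-1}$. In case \eqref{eq:type1} we have $\mathcal{D}F=\lambda(\theta_1+\theta_2w)/(y-y_0)$ with $\lambda=\kappa Z$ and $\theta_1^2+\theta_2^2=1$. In case \eqref{eq:type2} we have $\mathcal{D}F=\lambda(\theta_1+\theta_2yw)/(y-y_0)$ with $\lambda=\kappa$, $|\theta_1|\leq1$ and $\theta_2=\pm1$. We let $(\theta_1,\theta_2,y_0)$ run over the compact set defined by these conditions and $0\leq y_0\leq1$. The determinant equals
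\begin{equation*}
\lambda^r\frac{P_1+P_2w}{(y(1-y)(y-y_0))^n},
\end{equation*}
where $n=n(r)$ and $P_1,P_2$ are fixed polynomials in $y,\theta_1,\theta_2,y_0$. Put $P=y(P_1+P_2w)(P_1-P_2w)$, which is also a polynomial.

Suppose that $P$ vanishes identically in $y$ for some values of the parameters. After possibly changing the sign of $\theta_2$, the determinant vanishes on an interval. It is a Wronskian, so $\mathcal{D}F$ is annihilated by a non-zero polynomial in $\mathcal{D}$. Then $\mathcal{D}F$ is entire in case \eqref{eq:type1} and holomorphic for $\Re y>0$ in case \eqref{eq:type2}. But it has a branch point at $y=1$ if $\theta_2\neq0$, and a pole if $\theta_2=0$. This is a contradiction.

By compactness, the largest coefficient of $P$ as a polynomial in $y$ is $\gg1$. We put into $\cE_r$ the real parts of its roots. Factoring $P$, we find that $|P(y)|\gg\dist(y,\cE_r)^{\deg P}$. Since $y(P_1-P_2w)\ll1$, the lemma follows.
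\end{proof}

\section{Bilinear exponential sums}\label{s5}

For $\xi\in\R^d$ let $\Pi_j(\xi)=(\xi^\alpha)_{1\leq|\alpha|\leq j}$. Let $n(j)$ be the number of these monomials and $\mathcal{K}(j)$ the sum of their degrees. We quote the decoupling theorem of Guo and Zhang, due for $d=1$ to Bourgain, Demeter and Guth \cite{BDG}. It is usually stated for $I=[0,1]^d$, and the general case follows by affine rescaling.

\begin{lem}\label{lem:dec}(theorem 1.2 of \cite{GZ}, theorem 1.1 of \cite{GZK})
Let $p\geq p_0(d,j)$. Let a dyadic cube $I\subset[0,1]^d$ of side $\theta$ be divided into dyadic cubes $J$ of side $\theta'$. If $\widehat f_J$ is supported in the $\theta'^j$-neighbourhood of $\Pi_j(J)$, then
\begin{equation*}
\Bigl\|\sum_Jf_J\Bigr\|_p^p\ll_\epsilon(\theta/\theta')^{d(p-1)-\mathcal{K}(j)+\epsilon}\sum_J\|f_J\|_p^p.
\end{equation*}
\end{lem}

Let $m$ be a power of two. We call the dyadic cubes of side $1/m$ in $[0,1)^d$ \emph{cells}. For a finite family $\cX$ of points in $[0,1)^d$, repetitions allowed, put
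\begin{equation*}
\|\cX\|=\Bigl(m^d\sum_{\text{cells }J}\#(\cX\cap J)^2\Bigr)^{1/2}\geq\#\cX.
\end{equation*}
The next lemma uses the standard device of decoupling repeatedly with decreasing degree. What matters is that its exponent does not depend on $D$.

\begin{lem}\label{lem:mean}
Let $2\leq D_0\leq D$, $\Lambda=m^{D_0}$ and $p\geq p_0(d,D)$. Suppose that $\cX$ has at most one point in each cell, and let $S(z)=m^{-d}\sum_{\xi\in\cX}a_\xi e(z\cdot\Pi_D(\xi))$ with $a_\xi\ll1$. Then
\begin{equation*}
\int_{|z|\ll\Lambda}|S(z)|^pdz\ll\Lambda^{n(D_0)+1}.
\end{equation*}
\end{lem}
\begin{proof}
A translation of $z$ only changes the coefficients, so it suffices to consider $|z|\leq\Lambda$. Fix a Schwartz function $\omega$ with $|\omega|\geq1$ on the unit ball and $\widehat\omega$ supported in the unit ball. Let $f_J(z)=\omega(z/\Lambda)\sum_{\xi\in J}a_\xi e(z\cdot\Pi_D(\xi))$.

For $D_0\leq j\leq D$ let $m_j$ be the largest power of two not exceeding $\Lambda^{1/j}$, and let $m_{D+1}=1$. Denote by $E_j$ the average of $\|f_J\|_p^p$ over the dyadic cubes of side $1/m_j$. We fix the coordinates $z_\alpha$ with $|\alpha|>j$ and apply lemma \ref{lem:dec} in the others, which is allowed since $1/\Lambda\leq m_j^{-j}$. This gives
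\begin{equation*}
E_{j+1}\ll\Lambda^\epsilon(m_j/m_{j+1})^{dp-\mathcal{K}(j)}E_j.
\end{equation*}
Now $m_{D_0}=m$, $E_{D_0}\ll\Lambda^{n(D)}$ and $\mathcal{K}(j)-\mathcal{K}(j-1)=j(n(j)-n(j-1))$. Hence
\begin{equation*}
m^{-dp}E_{D+1}\ll\Lambda^{n(D)+\epsilon}\prod_{D_0<j\leq D}m_j^{-j(n(j)-n(j-1))}\ll\Lambda^{n(D_0)+\epsilon}.\qedhere
\end{equation*}
\end{proof}

\begin{thm}\label{thm:bil}
Given $A\geq1$ and $\beta>0$ there is $r\geq1$, and given also $\eta>0$ there is $\delta_0>0$, with the following property. Let $k$ be large, $m\asymp k^\beta$ and $d_1,d_2\leq6$. Let $\Psi(\xi,\zeta)$ be a function of $d_1+d_2$ variables, real at real points, which is holomorphic and satisfies $\Psi-\Psi(0,0)\ll k^A$ in the polydisc of radius $k^{\eta/2}$ about the origin. Suppose that
\begin{equation}\label{eq:det}
\left|\det\left(\partial_{\xi_1}^i\partial_{\zeta_1}^j\Psi(0,0)\right)_{1\leq i,j\leq r}\right|\gg k^{r/2}.
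\end{equation}
Then for all families $\cX\subset[0,1)^{d_1}$, $\cY\subset[0,1)^{d_2}$ and all $|a_\xi|,|b_\zeta|\leq1$
\begin{equation*}
\sum_{\xi\in\cX}\sum_{\zeta\in\cY}a_\xi b_\zeta e^{i\Psi(\xi,\zeta)}\ll k^{-\delta_0}\|\cX\|\,\|\cY\|.
\end{equation*}
\end{thm}
\begin{proof}
Let $D_0=\lceil A/\beta\rceil+1$, $\Lambda=m^{D_0}$ and $K=\Lambda^{n(D_0)+1}$, with $n(D_0)$ computed for $d=6$. Choose $r$ so that $k^{r/2}\geq kK^2$. Then choose $D\geq\max(D_0,2r,2(A+1)/\eta)$ and a large even $p$.

Assume first that both families have at most one point in each cell. We replace $\Psi$ by its Taylor polynomial of degree $D$, with an error $O(1/k)$, and absorb the terms depending only on $\xi$ or only on $\zeta$ into the coefficients. It remains to estimate
\begin{equation*}
B=m^{-d_1-d_2}\sum_{\xi,\zeta}a_\xi b_\zeta\,e(\Pi_D(\xi)\cdot\mathsf{C}\,\Pi_D(\zeta)).
\end{equation*}
Here the real matrix $\mathsf{C}$ has entries $O(\Lambda)$ and a minor of order $r$ which is $\gg k^{r/2}$.

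Let $S_\cX,S_\cY$ be the sums of lemma \ref{lem:mean} with all coefficients equal to one. Let $\nu$ be the measure giving mass $m^{-d_2p}$ to the point $\sum_{j\leq p}(-1)^j\Pi_D(\zeta^{(j)})$ for each $p$-tuple from $\cY$. It has bounded support, total mass at most one, and Fourier transform $|S_\cY|^p$. Two applications of H\"older's inequality give
\begin{equation*}
|B|^{p^2}\leq\int|S_\cX(\mathsf{C}w)|^pd\nu(w)\leq\sum_U\sup_U|S_\cX|^p\cdot\nu\{w:\mathsf{C}w\in U\},
\end{equation*}
where $U$ runs over the unit lattice cubes in a ball of radius $O(\Lambda)$.

The derivatives of $S_\cX$ are again sums with bounded coefficients. So Sobolev's inequality and lemma \ref{lem:mean} give $\sum_U\sup_U|S_\cX|^p\ll K$. By the same lemma and a majorant with Fourier support in $|z|\leq\Lambda$, the $\nu$-measure of any cube of side $1/\Lambda$ is $O(K)$ times its volume. Those cubes of a grid of side $1/\Lambda$ which contain a point $w$ of the support with $\mathsf{C}w\in U$ lie in
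\begin{equation*}
\{w\ll1:\ \mathsf{C}w\in U+O(1)\}.
\end{equation*}
This set has volume $O(k^{-r/2})$, as we see by integrating first over the $r$ variables of the large minor. Therefore $|B|^{p^2}\ll K^2k^{-r/2}\leq1/k$.

In general, split $\cX$ into families $\cX_i$, where $\cX_i$ has one point from each cell that contains at least $i$ points. Then
\begin{equation*}
x_i:=m^{-d_1}\#\cX_i\leq\min(1,m^{-d_1}\|\cX\|/i)^2,\qquad\sum_ix_i^{2/3}\ll m^{-d_1}\|\cX\|.
\end{equation*}
Define $\cY_j$ and $y_j$ in the same way. The pair $(\cX_i,\cY_j)$ contributes
\begin{equation*}
\ll m^{d_1+d_2}\min(k^{-1/p^2},x_iy_j)\leq m^{d_1+d_2}k^{-1/(3p^2)}(x_iy_j)^{2/3}.
\end{equation*}
Summing over $i,j$ proves the theorem with $\delta_0=1/(3p^2)$.
\end{proof}

\section{The second moment: an exact formula}\label{s6}

For $Q=R=1$ the next result is Kuznetsov's formula, see section 4.2 of \cite{BF2}. Other cases appear in \cite{IS,ByF,BF1}, and the proof follows the method of \cite{ByF,BF1}. Let
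\begin{equation}\label{eq:V}
V_{Q,R}(l)=\sum_{\substack{m,n\neq0\\ Qm-Rn=l}}\tau_v(|m|)\tau_0(|n|)H\left(\frac{Qm}l\right).
\end{equation}

\begin{thm}\label{thm:exact}
One has
\begin{multline*}
\sqrt l\,S_{Q,R}(l)=\id_{Q=1}\tau_v(l)\left(\log\frac R{4\pi^2l}+2\gamma+2\Re\psi(k+v)\right)\\
+\id_{R=1}\,2(-1)^k\tau_0(l)\Re\left(\zeta(1+2v)\left(\frac Q{4\pi^2l}\right)^v\frac{\Gamma(k+v)}{\Gamma(k-v)}\right)+V_{Q,R}(l).
\end{multline*}
\end{thm}
\begin{proof}
Let $3/4<\Re u<1$. Multiply \eqref{eq:pet} by $m^{-1/2-u+v}n^{-1/2-u-v}$ and sum over $m,n\geq1$. The series converge absolutely by \eqref{eq:weil}. The left-hand side becomes an entire function of $u$ with value $S_{Q,R}(l)$ at $u=0$. The diagonal gives
\begin{equation}\label{eq:d1}
\id_{Q=1}\tau_v(l)l^{-1/2-u}\zeta(1+2u).
\end{equation}
By the Mellin--Barnes integral for $J_{2k-1}$, the modulus $c$ contributes
\begin{equation*}
\frac{2\pi(-1)^k}{c\sqrt Q}\frac1{2\pi i}\int_{\Re w=-1/4}\frac{\Gamma(k-\frac12+w)}{\Gamma(k+\frac12-w)}\left(\frac{4\pi^2l}{c^2Q}\right)^{-w}G_{l\overline Q}(\tfrac12+u+w;c)dw.
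\end{equation*}
We move the contour to a line with $-3/2<\Re w<-1/2-\Re u$ and apply lemma \ref{lem:G}. Poles occur only if $c|l$, which forces $R=1$. Their total contribution is
\begin{equation*}
\id_{R=1}\frac{(-1)^k}{\sqrt l}\sum_{c|l}c^{-2u}\sum_\pm\zeta(1\pm2v)\left(\frac Q{4\pi^2l}\right)^{\pm v-u}\frac{\Gamma(k-u\pm v)}{\Gamma(k+u\mp v)}.
\end{equation*}
On the new line we put $z=1/2-u-w$ and sum over $c$. The result is
\begin{equation}\label{eq:off}
Q^{-u}l^{u-1/2}\sum_{m\neq0}\tau_v(|m|)H_u\left(\frac{Qm}l\right)\sum_{R|c,\ c|Qm-l}c^{-2u},
\end{equation}
the condition $(c,Q)=1$ being automatic. The term with $Qm=l$ is present only if $Q=1$. By \eqref{eq:H1}, Gauss's summation formula and the functional equation of $\zeta$, it equals
\begin{equation}\label{eq:d2}
\id_{Q=1}\tau_v(l)l^{u-1/2}\left(\frac{4\pi^2}R\right)^{2u}\zeta(1-2u)\frac{\Gamma(k-u+v)\Gamma(k-u-v)}{\Gamma(k+u+v)\Gamma(k+u-v)}.
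\end{equation}
Since $H_u(x)\ll|x|^{\Re u-k}$ at infinity and $k\geq2$, the rest of \eqref{eq:off} is holomorphic for $|\Re u|<1$. At $u=0$ it equals $l^{-1/2}V_{Q,R}(l)$. The poles of \eqref{eq:d1} and \eqref{eq:d2} at $u=0$ cancel, and the limit of their sum is the first main term.
\end{proof}

\section{Sums over matrices of given determinant}\label{s7}

Let $M=QR$, $\Gamma=\Gamma_0(M)$, $G=SL_2(\R)$ and
\begin{equation*}
\cG=\cG_{Q,R}(l)=\left\{\frac1{\sqrt{Ql}}\begin{pmatrix}Qa&b\\Mc&Qd\end{pmatrix}:\ a,b,c,d\in\Z,\ Qad-Rbc=l\right\}\subset G.
\end{equation*}
Write $\cT_n=\cG_{1,M}(n)$. Then $\cG=W_Q\cT_l$ is invariant under $\Gamma$ on both sides. For $g\in G$ and a fixed sign put
\begin{equation*}
y(g)=-\frac{g_{12}g_{21}}{Z^2},\qquad\phi(g)=t\log\left|\frac{g_{11}}{g_{22}}\right|\pm\Phi(y(g)).
\end{equation*}
Let $X=lZ^2/M$. If $X\geq1$, the divisor bound shows that
\begin{equation}\label{eq:triv}
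\#\{g\in\cG:\ 0<y(g)<1,\ y(g)\neq y_0\}\ll X(lZ)^\epsilon.
\end{equation}

\begin{thm}\label{thm:canc}
Let $M,l,T\leq k^A$, and suppose that \eqref{eq:hyp} holds with $M$ in place of $N$. There are $\delta=\delta(A)\in(0,1/(10A))$ and a set $\cE\supset\{0,y_0,1\}$ of $O_A(1)$ points with the following property. Let $\sigma=k^{-\delta}$. If $U$ is supported in $\{y\in(0,1):\dist(y,\cE)\geq\sigma\}$ and $U,U'\ll\sigma^{-2}$, then
\begin{equation*}
\sum_{g\in\cG}U(y(g))e^{i\phi(g)}\ll_A\sigma X.
\end{equation*}
\end{thm}

We may assume that $k$ is large. In this section $f\lesssim g$ means that $f\ll\sigma^{-O(1)}g$ with an exponent independent of $\delta$. This notation absorbs logarithms and divisor functions.

We shall apply theorem \ref{thm:bil} with a bounded number of exponents $\beta$, all depending only on $A$. Given $\beta$, let $m$ be the largest power of two not exceeding $k^\beta$, let $r$ be as in that theorem, and put
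\begin{equation*}
\eta=\min\left(\beta,\frac1{4r+4}\right),\qquad\rho=k^{-\eta},\qquad\Delta=\frac\rho m\geq k^{-2\beta}.
\end{equation*}
Let $\delta_0$ be admissible in all these applications, with $\delta_0\leq\eta/2$ in each. Let $\cE$ be the union of the corresponding sets $\cE_r$ of lemma \ref{lem:hankel}. The number $\delta$ is chosen last, sufficiently small in terms of all the other constants.

Conjugation by $\diag(1,-1)$ preserves $\cG$, $y$ and $\phi$. So it suffices to sum over $g_{21}/g_{11}>0$, and then $g_{12}/g_{11}<0$. We apply a smooth dyadic partition of unity to both ratios, generated by a function $\omega$ supported in $[1/2,2]$, and rescale by diagonal matrices. The rescaling preserves $y$ and changes $\phi$ by a constant. We are left with $O(\log^2k)$ sums
\begin{equation*}
\mathcal{S}=\sum_{g\in\cG'}\mathcal{F}(g),\qquad\mathcal{F}(g)=U(y(g))\,\omega\left(\frac{g_{21}}{g_{11}}\right)\omega\left(-\frac{g_{12}}{g_{11}}\right)e^{i\phi(g)},
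\end{equation*}
where $\cG'=\alpha_1\cG\alpha_2^{-1}$ and $\alpha_i=\diag(Y_i^{1/2},Y_i^{-1/2})$. Theorem \ref{thm:canc} will follow from the bound
\begin{equation}\label{eq:goal}
\mathcal{S}\lesssim k^{-\delta_0}X.
\end{equation}

Since $g_{11}g_{22}=Z^2(y_0-y)$, on the support of $\mathcal{F}$ one has
\begin{equation}\label{eq:entries}
\sigma Z\ll|g_{ij}|\ll Z/\sigma.
\end{equation}
Hence $\phi$ continues holomorphically to the complex ball of radius $\sigma^5Z$ about any point of the support, and varies there by $O(k^A)$. A perturbation of $g$ of size $\lesssim\rho Z$ changes the amplitude $\mathcal{F}e^{-i\phi}$ by $\lesssim\rho$.

The set $\cG'$ is invariant under $\Gamma_1=\alpha_1\Gamma\alpha_1^{-1}$ on the left and under $\Gamma_2=\alpha_2\Gamma\alpha_2^{-1}$ on the right. The smallest triangular unipotent elements of these groups are measured by
\begin{equation*}
w=\min(1,Y_1,M/Y_1,Y_2,M/Y_2).
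\end{equation*}

\subsection{Long unipotent orbits}

\begin{lem}\label{lem:cusp}
If $X\geq1$ and $w\leq k^{-2\beta}$, then \eqref{eq:goal} holds.
\end{lem}
\begin{proof}
Let $g(s)$ be the product of $g$ with $\mat1s01$ or $\mat10s1$, on the left or on the right. One of these four actions preserves $\cG'$ for $s\in w\Z$. With $L=\lfloor\rho/w\rfloor\geq m$ we have
\begin{equation*}
\mathcal{S}=\frac1{L^2}\sum_{g\in\cG'}\ \sum_{0\leq j_1,j_2<L}\mathcal{F}(g((j_1+j_2)w)).
\end{equation*}
By \eqref{eq:triv}, the inner sum is non-zero for $\lesssim X$ matrices $g$. These satisfy \eqref{eq:entries} and $\dist(y(g),\cE)\geq\sigma/2$.

The action fixes one row or one column. Hence $y(g(s))=y(g)+\lambda s$ with $\sigma^2\ll|\lambda|\ll\sigma^{-2}$. Moreover $\phi(g(s))=F(y(g)+\lambda s)+\mathrm{const}$, with $F$ of type \eqref{eq:type1}. Put $\Psi(\xi,\zeta)=\phi(g(\rho\xi+\rho\zeta))$. By lemma \ref{lem:hankel}, the determinant in \eqref{eq:det} is
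\begin{equation}\label{eq:detok}
\gg k^r\rho^{r(r+1)}\sigma^{O_r(1)}\gg k^{r/2}.
\end{equation}
We replace the amplitude by a constant and apply theorem \ref{thm:bil} to the families $\cX=\cY=\{jw/\rho:0\leq j<L\}$, for which $\|\cX\|\ll L$. The inner sum is $\lesssim k^{-\delta_0}L^2$.
\end{proof}

\subsection{Large shifts}

\begin{lem}\label{lem:shift}
If $Z^2\geq k^{1/A}\max(M,M^2/l)$, then \eqref{eq:goal} holds.
\end{lem}
\begin{proof}
Take $\beta=1/(20A)$. By lemma \ref{lem:cusp} we may assume that $w\geq k^{-2\beta}$. Put $Z_1=Mk^{10\beta}$, $Z_2=Z^2/Z_1$, $l_1=1$ and $l_2=l$. Then
\begin{equation}\label{eq:Zi}
Z_i\geq k^{10\beta}\max(1,M/l_i)\qquad(i=1,2).
\end{equation}
For $g_1,g_2\in G$ write $g_1$ and the transpose of $g_2$ in the form
\begin{equation*}
r_i\begin{pmatrix}1&\xi_i\\\theta_i&\theta_i\xi_i'\end{pmatrix},\qquad\xi_i'=\xi_i+\frac{u_i}{Z_i},\qquad r_i^2\theta_i=\frac{Z_i}{u_i}.
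\end{equation*}
Haar measure is $|\theta_i|^{-1}(\xi_i'-\xi_i)^{-2}d\theta_id\xi_id\xi_i'=Z_i|\theta_i|^{-1}u_i^{-2}d\theta_id\xi_idu_i$. For $g=g_1g_2$ we compute
\begin{equation}\label{eq:prod}
\begin{aligned}
\frac{g_{21}}{g_{11}}&=\theta_1\frac{1+\xi_1'\xi_2}{1+\xi_1\xi_2},&\frac{g_{12}}{g_{11}}&=\theta_2\frac{1+\xi_1\xi_2'}{1+\xi_1\xi_2},\\
\frac{g_{22}}{g_{11}}&=\theta_1\theta_2\frac{1+\xi_1'\xi_2'}{1+\xi_1\xi_2},&y(g)&=-\frac{(1+\xi_1'\xi_2)(1+\xi_1\xi_2')}{u_1u_2}.
\end{aligned}
\end{equation}

Given $g$ in the support of $\mathcal{F}$, consider the factorizations $g=g_1g_2$ with $\xi_1,\xi_2,\log u_1\in[0,\rho)$. For fixed $\xi_1,u_1$, the first formula in \eqref{eq:prod} shows that $\log\theta_1$ runs over an interval whose length is $\asymp\rho/Z_1$ and does not depend on $g$. So these $g_1$ form a set of measure $\mu\asymp\rho^3$, independent of $g$.

For such factorizations \eqref{eq:prod} gives $-1/u_2=y(g)+O(\rho)$ and $\theta_1,-\theta_2\in[1/4,4]$. Put
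\begin{align*}
\Omega_1&=\{g_1:\ \xi_1,\log u_1\in[0,\rho),\ \theta_1\in[1/4,4]\},\\
\Omega_2^\nu&=\{g_2:\ \xi_2,\log(-u_2)-\nu\in[0,\rho),\ -\theta_2\in[1/4,4]\}.
\end{align*}
Here $\nu$ runs over the $\lesssim1/\rho$ elements of $\rho\Z$ for which $e^{-\nu}$ is within $\sigma/2$ of the support of $U$. Folding the integral over $g_1$ modulo $\Gamma_1$, we obtain the identity
\begin{equation}\label{eq:fold}
\mathcal{S}=\frac1\mu\sum_\nu\int_{\Gamma_1\backslash G}\ \sum_{g_1\in\Gamma_1h\cap\Omega_1}\ \sum_{g_2\in h^{-1}\cG'\cap\Omega_2^\nu}\mathcal{F}(g_1g_2)\,dh.
\end{equation}

Attach to $g_1$ the point $\rho^{-1}(\log u_1,\xi_1)$ and to $g_2$ the point $\rho^{-1}(\log(-u_2)-\nu,\xi_2)$. This defines families $\cX_1(h),\cX_2(h)$ in $[0,1)^2$. Up to an error $\lesssim\rho$, the summand in \eqref{eq:fold} is
\begin{equation*}
U(e^{-\nu})\,\omega(\theta_1)\omega(-\theta_2)|\theta_1\theta_2|^{-it}e^{i\Psi},\qquad\Psi=-t\log\frac{1+\xi_1'\xi_2'}{1+\xi_1\xi_2}\pm\Phi(y).
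\end{equation*}
The function $\Psi$ depends only on the attached points. It is holomorphic and varies by $O(k^A)$ in the required polydisc. When $\xi_1=\xi_2=0$ we have $y=-1/(u_1u_2)$ and $\Psi=F(y)$ with $F$ of type \eqref{eq:type2}. So lemma \ref{lem:hankel} gives \eqref{eq:detok} again. By theorem \ref{thm:bil}, the double sum in \eqref{eq:fold} is $\lesssim k^{-\delta_0}\|\cX_1(h)\|\,\|\cX_2(h)\|$. By Cauchy's inequality it remains to prove that
\begin{equation}\label{eq:pairs}
\int_{\Gamma_1\backslash G}\|\cX_i(h)\|^2dh\lesssim\frac{\rho^4l_i^2Z_i^2}M.
\end{equation}

Unfolding shows that for $i=1$ the integral is $m^2\sum_{\gamma\in\Gamma_1}\mathrm{vol}(\gamma)$. Here $\mathrm{vol}(\gamma)$ is the measure of the $g_1$ for which $g_1$ and $\gamma g_1$ lie in $\Omega_1$ and give points in the same cell. For $i=2$ the same holds with $\Omega_2^\nu$ transposed, and $\gamma$ runs over the transposes of $g^{-1}g'$ with $g\in\Gamma_1\backslash\cG'$, $g'\in\cG'$. By the Hecke relation for $T_l^2$, these products run $l/j$ times through $\alpha_2\cT_{j^2}\alpha_2^{-1}$ for each $j|l$.

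Let $1\leq B\leq k^{O(1)}$. The matrices $j^{-1}\mat a{bY_i}{Mc/Y_i}d$ with $ad-Mbc=j^2$ and norm at most $B$ number $\lesssim j^2B^2/M$ if $abcd\neq0$, and $\lesssim jB/w$ if $abcd=0$. Therefore, counted with multiplicity,
\begin{equation}\label{eq:nB}
\#\{\gamma:\|\gamma\|\leq B\}\lesssim l_i^2B^2/M+l_iB/w.
\end{equation}

Let $\gamma=\mat abcd$ carry the matrix with coordinates $(r,\theta,\xi,u)$ to one with coordinates $(\tilde r,\tilde\theta,\tilde\xi,\tilde u)$ in the same cell. Then
\begin{equation*}
|a+b\theta|=|\tilde r/r|\asymp1,\quad|c+d\theta|=|\tilde r\tilde\theta/r|\asymp1,\quad b=r\tilde r(\tilde\xi-\xi)\ll Z_i\Delta.
\end{equation*}
Since $d(a+b\theta)-b(c+d\theta)=1$, we have $\|\gamma\|\ll1+|b|$. Furthermore,
\begin{equation*}
P(\theta):=\frac{(a+b\theta)(c+d\theta)}\theta=\frac u{\tilde u}=1+O(\Delta),\qquad\frac{P'(\theta)}{P(\theta)}=\frac{2b}{a+b\theta}+O(1).
\end{equation*}
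If $\|\gamma\|$ exceeds a large constant, this confines $\theta$ to $O(1)$ intervals of length $O(\Delta/\|\gamma\|)$, and so $\mathrm{vol}(\gamma)\ll Z_i\rho^2\Delta/\|\gamma\|$. For the remaining $\gamma$ we use $\mathrm{vol}(\gamma)\ll Z_i\rho^2$. Summing dyadically with \eqref{eq:nB}, we find that the left-hand side of \eqref{eq:pairs} is
\begin{equation*}
\lesssim m^2Z_i\rho^2\left(\frac{l_i^2}M+\frac{l_i}w+\frac{l_i^2Z_i\Delta^2}M\right).
\end{equation*}
The last term dominates by \eqref{eq:Zi}, and \eqref{eq:pairs} follows.
\end{proof}

\subsection{Large twists}

We first need an upper bound of the correct order for matrices in small regions. Let $\mathcal{B}(\Delta)=\{g\in G:\|g-1\|\leq\Delta\}$. The residue class of an element of $\cG_{Q,R}(n)$ means that of the underlying integer matrix.

\begin{lem}\label{lem:count}
There is an absolute constant $c_0>0$ with the following property. Let $(n,M)=1$, and let $q$ be $1$ or a prime not dividing $nM$. Let $h_1,h_2\in G$ and $\Delta\leq1$. Suppose that $M$, $q$, $\|h_1\|$, $\|h_2\|$ and $1/\Delta$ are at most $n^{c_0}$. Then each class modulo $q$ contains
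\begin{equation*}
\ll_\epsilon\frac{n^{1+\epsilon}\Delta^3}{Mq^3}
\end{equation*}
elements of $\cG_{Q,R}(n)\cap h_1\mathcal{B}(\Delta)h_2$.
\end{lem}
\begin{proof}
Let $J=n^{c_0}$. The asserted bound is at least $n^{1+\epsilon}J^{-7}$, and the matrices in question have norm $O(J^2)$. Those with $|g_{21}|\leq J^{-10}$ have $bc\ll nJ^{-8}$. By the divisor bound they number $\ll n^{1+\epsilon}J^{-8}+n^{1/2+\epsilon}J^3$, which is acceptable.

We cover the others by $J^{O(1)}$ disjoint boxes of side $\varepsilon_0=J^{-100}$ in the coordinates
\begin{equation}\label{eq:bruhat}
g_{11}/g_{21},\qquad\log|g_{21}|,\qquad g_{22}/g_{21},
\end{equation}
the sign of $g_{21}$ being fixed in each. These boxes lie in $h_1\mathcal{B}(2\Delta)h_2$, so their total measure is $O(\Delta^3)$. A box on which $|g_{21}|\asymp B$ has measure $\asymp\varepsilon_0^3B^2$.

In such a box and in the class $(a_1,b_1,c_1,d_1)$ modulo $q$, the integer $c$ takes $\ll\varepsilon_0B\sqrt{Qn}/(Mq)$ values, all coprime to $Q$. Fix $c$ and put $s=R|c|\asymp B\sqrt{n/Q}$. Then $a$ and $d$ lie in intervals of length $\varepsilon_0s$ and satisfy
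\begin{equation*}
a\equiv a_1,\ d\equiv d_1\Mod q,\qquad Qad\equiv n+Rb_1c\Mod{qs}.
\end{equation*}
These congruences have $\ll s^{1+\epsilon}$ solutions modulo $qs$, because $q\nmid n$. We majorize the two intervals by functions with compactly supported Fourier transform and apply Poisson summation. The zero frequency gives $\ll\varepsilon_0^2s^{1+\epsilon}/q^2$. The other frequencies have size $J^{O(1)}$. After detecting the conditions modulo $q$ by additive characters, \eqref{eq:weil} bounds their contribution by $n^\epsilon J^{O(1)}\sqrt{s(n,s)}$. Summing over $c$, we find that the box contains
\begin{equation*}
\ll n^\epsilon\left(\varepsilon_0^3B^2\frac n{Mq^3}+n^{3/4}J^{O(1)}\right)
\end{equation*}
matrices. It remains to sum over the boxes and take $c_0$ small.
\end{proof}

\begin{lem}\label{lem:twist}
If $C$ is a sufficiently large absolute constant and $l\geq k^{1/A}M^C$, then \eqref{eq:goal} holds.
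\end{lem}
\begin{proof}
Put $K=l^{1/C}\geq Mk^{1/(AC)}$ and take $\beta=1/(2AC)$. If $Z>K$, lemma \ref{lem:shift} applies with $AC$ in place of $A$. If $w<1/K$, lemma \ref{lem:cusp} applies. So we may assume that $M$, $Z$, $\|\alpha_i\|$ and $1/\Delta$ are $O(K)$. Choose a prime $p\nmid lM$ in $[l^{c_0}/2,l^{c_0}]$. All exponents in the factors $K^{O(1)}$ below are absolute. We take $C$ so large that these factors are less than $p^{c_0}$.

An element $\gamma\in\cT_p$ has rank one modulo $p$. The maps $\gamma\Gamma\mapsto\im\gamma$ and $\Gamma\gamma\mapsto\ker\gamma$ are bijections onto the set of $p+1$ lines in $\mathbf{F}_p^2$. Let $\gamma_1,\gamma_2\in\cT_p$. For $g\in\cG$, the matrix $\gamma_1^{-1}g\gamma_2$ lies in $\cG$ exactly when $g\im\gamma_2=\im\gamma_1$. For $g'\in\cG$, the matrix $\gamma_1g'\gamma_2^{-1}$ lies in $\cG$ exactly when $g'\ker\gamma_2=\ker\gamma_1$. Hence, for any two systems of representatives,
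\begin{equation}\label{eq:hecke}
\mathcal{S}=\frac1{p+1}\sum_{\gamma_1,\gamma_2\in\cT_p/\Gamma}\ \sum_{\substack{g'\in\cG\\ g'\ker\gamma_2=\ker\gamma_1}}\mathcal{F}\left(\alpha_1\gamma_1\,g'\,(\alpha_2\gamma_2)^{-1}\right).
\end{equation}

Discard the cosets for which the lattice $\alpha_i\gamma_i\Z^2$ has a non-zero vector shorter than $\rho^{1/4}$. Multiplying this vector by $\sqrt p\,\alpha_i^{-1}$ gives an integer point of length less than $p$, which determines $\im\gamma_i$. The point lies in an ellipse of area $O(p\rho^{1/2})$ with both axes larger than one. So $O(p\rho^{1/2})$ cosets are discarded. For fixed $g$, each of $\gamma_1\Gamma,\gamma_2\Gamma$ determines the other. By \eqref{eq:triv}, the discarded terms contribute $\lesssim\rho^{1/2}X$ to \eqref{eq:hecke}.

For $s\in\R^3$ let $E(s)=\mat1{s_1}01\mat10{s_2}1\diag(e^{s_3},e^{-s_3})$. The part of $G/\Gamma$ that remains has measure $\lesssim M$ and injectivity radius $\gg\rho^{1/2}$. It is therefore covered by $\lesssim M\rho^{-3}$ sets $E([0,\rho)^3)h\Gamma$ with $\|h\|\leq K^{O(1)}$. We assign each remaining coset $\alpha_i\gamma_i\Gamma$ to one such set and choose its representative so that
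\begin{equation*}
\alpha_1\gamma_1=E(\rho\xi')h_1,\qquad\alpha_2\gamma_2=E(\rho\xi'')h_2,\qquad\xi=(\xi',\xi'')\in[0,1)^6.
\end{equation*}
In a non-zero term, the matrix $h_1g'h_2^{-1}$ lies in one of $\lesssim\rho^{-3}$ boxes of side $\rho$ in the coordinates \eqref{eq:bruhat}, all within $\lesssim\rho Z$ of the support of $\mathcal{F}$. Rescaling these coordinates, we write it as $g(\zeta)$ with $\zeta\in[0,1)^3$.

Fix $h_1$, $h_2$, the box, and the class of $g'$ modulo $p$. The condition in \eqref{eq:hecke} now restricts only the pair $(\gamma_1,\gamma_2)$. So we have a bilinear sum over a family $\cX$ of points $\xi$ and a family $\cY$ of points $\zeta$. Its amplitude is constant up to $\lesssim\rho$, and its phase is
\begin{equation*}
\Psi(\xi,\zeta)=\phi\left(E(\rho\xi')\,g(\zeta)\,E(\rho\xi'')^{-1}\right).
\end{equation*}
When only $\xi_1$ and $\zeta_1$ are non-zero, the argument of $\phi$ is $\mat1{\rho(\xi_1+\zeta_1)}01g(0)$. Thus \eqref{eq:det} holds, exactly as in lemma \ref{lem:cusp}. The bilinear sum is therefore $\lesssim k^{-\delta_0}\|\cX\|\,\|\cY\|$.

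By \eqref{eq:entries}, the matrices $g(\zeta)$ with $\zeta$ in one cell are covered by $\lesssim Z^2$ sets $\mathcal{B}(\Delta)g$. Lemma \ref{lem:count} with $n=l$, $q=p$ shows that each cell contains $\lesssim X\Delta^3/p^3$ points of $\cY$. Hence
\begin{equation*}
\|\cY\|\lesssim X\rho^3/p^3.
\end{equation*}
The same lemma, applied to $\cT_p$ with $q=1$, shows that each cell of $[0,1)^3$ contains $\lesssim n_0:=p\Delta^3/M$ points $\xi'$, and likewise for $\xi''$.

We sum $\|\cX\|^2$ over the classes of $g'$, of which there are fewer than $p^3$. Consider two pairs $(\gamma_1,\gamma_2)$, $(\tilde\gamma_1,\tilde\gamma_2)$ in the same cell. If $\ker\gamma_2\neq\ker\tilde\gamma_2$, both pairs belong to $\cX$ for at most $p$ classes. Otherwise they do so for at most $p^2$ classes, and only if also $\ker\gamma_1=\ker\tilde\gamma_1$. In that case each $\tilde\gamma_i\gamma_i^{-1}$ is an element of $\Gamma$ of norm $K^{O(1)}$, so there are $K^{O(1)}$ choices for the second pair. Therefore
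\begin{equation*}
\sum_{\text{classes}}\|\cX\|^2\lesssim m^{12}\left(pn_0^4+K^{O(1)}p^2n_0^2\right)\ll\frac{p^5\rho^{12}}{M^4},\qquad\sum_{\text{classes}}\|\cX\|\lesssim\frac{p^4\rho^6}{M^2}.
\end{equation*}
Summing over $h_1,h_2$ and the boxes, we arrive at
\begin{equation*}
\mathcal{S}\lesssim\rho^{1/2}X+\frac{k^{-\delta_0}}p\cdot\frac{M^2}{\rho^9}\cdot\frac{p^4\rho^6}{M^2}\cdot\frac{X\rho^3}{p^3}\ll k^{-\delta_0}X.\qedhere
\end{equation*}
\end{proof}

Lemmas \ref{lem:shift} and \ref{lem:twist} prove \eqref{eq:goal} in cases (i) and (ii), and hence theorem \ref{thm:canc}.

\section{Error terms}\label{s8}

\begin{lem}\label{lem:V}
One has
\begin{equation*}
V_{Q,R}(l)\ll(lkT)^\epsilon\left(\frac{lZ}{R\sqrt k}+I_R(l)\right).
\end{equation*}
Under the hypotheses of theorem \ref{thm:canc}, the first term may be multiplied by $k^{-\delta/2}$.
\end{lem}
\begin{proof}
In \eqref{eq:V} we have $x=1+Rn/l$ and $|x|\geq1/l$, and the divisor functions are $\ll(l(1+|x|))^\epsilon$. By lemma \ref{lem:x>1} and comparison with an integral, the terms with $n>0$ contribute $\ll l^{1+\epsilon}/(Rk^2)$.

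For $n<0$ we have $y=|n|/X'$, where $X'=lZ^2/R$. At most two of these points satisfy $|y-y_*|<\min(1/X',1/4)$. If there is such a point, then $y\geq1/3$ and $X'\gg1$, so that $1/Z\ll lZ/R$. By \eqref{eq:h3} these points contribute $\ll(lT)^\epsilon I_R(l)$. For the other points we use \eqref{eq:h1} and compare with an integral. This gives $\ll(lT)^\epsilon X'/(Z\sqrt k)$ and proves the first assertion.

Under the hypotheses of theorem \ref{thm:canc} we have $X'\geq X\geq1/\sigma$. Choose a smooth function $0\leq U_0\leq1$ with $U_0'\ll1/\sigma$, supported in $\{y\in(0,1):\dist(y,\cE)\geq\sigma\}$, and equal to one at the points of $(0,1)$ with $\dist(y,\cE)\geq2\sigma$.

For $y>0$ the function $1-U_0$ is supported on $O(1)$ intervals of length $O(\sigma)$ and on $y\geq1+\sigma$. By \eqref{eq:h1} and \eqref{eq:h2}, this part contributes
\begin{equation*}
\ll k^\epsilon\left(\frac{\sigma^{3/4}X'}{Z\sqrt k}+I_R(l)\right).
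\end{equation*}
Opening the divisor functions, we see that the remaining part equals
\begin{equation*}
\frac14\sum_{g\in\cG}\left|\frac{g_{11}}{g_{22}}\right|^{it}U_0(y(g))\,h(y(g)).
\end{equation*}
We insert \eqref{eq:h4} and estimate its error by \eqref{eq:triv}. To the two leading terms we apply theorem \ref{thm:canc} with $U=c_\pm U_0\cdot(y(1-y))^{-1/4}$. The total is $\ll\sigma X/(Z\sqrt k)$.
\end{proof}

\begin{proof}[Proof of theorems \ref{thm:all} and \ref{thm:main}]
We substitute theorem \ref{thm:exact} into lemma \ref{lem:sieve}. The values of $\fc$ show that
\begin{equation*}
\sum_{R,\ell}\fc(1,R,\ell)\frac{\tau_v(\ell)}{\sqrt\ell}\left(\frac R\ell\right)^u=D_N(u),\qquad\sum_{Q,\ell}\fc(Q,1,\ell)\frac{\tau_0(\ell)}{\sqrt\ell}\left(\frac Q\ell\right)^v=B_N.
\end{equation*}
Consequently,
\begin{equation}\label{eq:final}
M_2(l,t)-\mathcal{M}(l,t)=\sum_{Q,R,\ell}\frac{\fc(Q,R,\ell)}{\sqrt{l\ell}}V_{Q,R}(l\ell).
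\end{equation}

Deligne's bound gives $|S_{Q,R}(l\ell)|\leq\tau_0(l\ell)S_{1,QR}(1)$. By theorem \ref{thm:exact} and lemma \ref{lem:V} we have $S_{1,QR}(1)\ll(NkT)^\epsilon Z$. The main terms in theorem \ref{thm:exact} are bounded uniformly as $t\to0$. It follows that
\begin{equation*}
(l\ell)^{-1/2}V_{Q,R}(l\ell)\ll(Nl\ell kT)^\epsilon Z.
\end{equation*}
So the terms with $\ell>(Nk)^4$ contribute $\ll(NlkT)^\epsilon Z/(Nk)$ to \eqref{eq:final}, which is acceptable in both theorems.

There are $\ll(Nk)^\epsilon$ other terms. We have $\fc\ll N^{\epsilon-1}R/\sqrt\ell$ and $RI_R(l\ell)\leq N\ell I_N(l)$. By lemma \ref{lem:V}, each of these terms is
\begin{equation*}
\ll(NlkT)^\epsilon\left(\frac{\sqrt l\,Z}{N\sqrt k}+\frac{I_N(l)}{\sqrt l}\right).
\end{equation*}
This proves theorem \ref{thm:all}.

Conditions \eqref{eq:hyp} remain true when $N$ is replaced by a divisor and $l$ by a multiple. Under the hypotheses of theorem \ref{thm:main} we also have $l\ell\leq k^{9A}$. So the second assertion of lemma \ref{lem:V} applies to every term, with $9A$ in place of $A$. This proves theorem \ref{thm:main}.
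\end{proof}

\begin{proof}[Proof of corollary \ref{cor:range}]
Let $\delta$ be small. The last two quantities in the definition of $I_N(l)$ give $I_N(l)\leq l^{1/6}k^{-1/3}\leq k^{-1/5}$. If $lZ\leq Nk^{1/2-2\delta}$, the claim follows from theorem \ref{thm:all}. Otherwise
\begin{equation*}
lZ^2\geq N^2k^{1/3},\qquad Z^2/N\geq Nk^{1-4\delta}/l^2.
\end{equation*}
If $N\geq k^{1/(5C)}$ or $l\leq k^{2/5}$, then $Z^2/N\geq k^{1/(10C)}$. In the remaining case $l\geq k^{1/5}N^C$. So theorem \ref{thm:main} applies with $\max(A+2,10C)$ in place of $A$. It suffices to take $\delta$ less than half of the exponent which that theorem provides.
\end{proof}

\end{document}
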